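\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UT}{\mathsf{UT}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}

\title{Semigroup intersection problems beyond nilpotency class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
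\maketitle

\begin{abstract}
\emph{Intersection Emptiness} is the problem of deciding that given finitely generated matrix semigroups have no common element. Dong proved that it is in PTIME for the 2-step nilpotent subgroups of the unitriangular groups $\UT(n,\Q)$. We prove that it is PSPACE-hard for every other subgroup of $\UT(n,\Q)$.

We also extend decidability beyond class two, with a matching upper bound. The problem is in PSPACE for $\UT(4,\Q)$, for unitriangular groups of Hirsch length at most five, and for the nilpotent groups $\Z^m\rtimes\Z$ of any class. The algorithm applies to all rational subsemigroups. For these, dimension four and Hirsch length five are optimal: the problem is undecidable in a subgroup of $\UT(5,\Z)$ of Hirsch length six. For finitely generated semigroups we prove undecidability in $\UT(6,\Z)$.
\end{abstract}

\section{Introduction}

Some of the earliest undecidable problems in algebra concern products of integer matrices~\cite{Markov}. Much later work asks which algebraic restrictions make such problems decidable, and at what cost; see the survey~\cite{DongSurvey}. Nilpotent groups are a natural test case, since their class measures how far they are from being commutative. Every finitely generated torsion-free nilpotent group embeds in some group $\UT(n,\Q)$ of upper unitriangular rational matrices.

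Fix a subgroup $G$ of $\UT(n,\Q)$, and write $\langle\mG\rangle$ for the semigroup generated by a set $\mG$. We study two problems, with matrix entries given in binary.
\begin{itemize}
\item[i.] \emph{(Intersection Emptiness)} For finite sets $\mG_1,\dots,\mG_M\subseteq G$, is $\langle\mG_1\rangle\cap\dots\cap\langle\mG_M\rangle$ empty?
\item[ii.] \emph{(Rational Intersection Emptiness)} For subsemigroups $S_1,\dots,S_M$ of $G$ given by finite automata, is $S_1\cap\dots\cap S_M$ empty?
\end{itemize}
The first is the special case of the second in which each automaton has one state.

Intersection Emptiness is undecidable for general integer matrices~\cite{Markov}, even for upper triangular ones of dimension three~\cite{HH}. The closest earlier work is Dong's theorem~\cite[Theorem~1]{Dong} that it is in PTIME when $G$ is 2-step nilpotent. His proof uses the fact that, in class two, the value of a word depends only on its numbers of subwords of lengths one and two. This paper treats groups of higher class.

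Two related problems are better understood.
\begin{itemize}
\item[iii.] \emph{(Identity Problem)} Does $\langle\mG\rangle$ contain the identity matrix?
\item[iv.] \emph{(Membership Problem)} Does $\langle\mG\rangle$ contain a given matrix?
\end{itemize}
The Identity Problem is a special case of Intersection Emptiness. Dong solved it in PTIME for $\UT(4,\Z)$~\cite{DongFour}. Shafrir~\cite{Shafrir} and Bodart, Ciobanu and Metcalfe~\cite{BCM} did so for every fixed finitely generated nilpotent group. The Membership Problem is decidable in the Heisenberg groups~\cite{COSW}, in the Engel group~\cite{Bodart}, and in finitely generated nilpotent groups whose commutator subgroup has Hirsch length at most two~\cite{ShafrirBG}. It is undecidable in a large direct power of the Heisenberg group~\cite{Romankov}.

Our starting point is that a group of class three can add up the \emph{squares} of the values taken by a counter. Such a sum can enforce tests on the counter, and this gives our lower bounds. For PSPACE-hardness we combine it with the counter-stack automata of Fearnley and Jurdzi\'nski~\cite{FJ}.

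For the upper bound, we show that in the groups considered, one such counter per semigroup is the only obstacle to solving the problem by convex geometry. The criterion behind this is an analogue, for intersections, of the saturation theorem of~\cite{Shafrir,BCM}. We bound the counter using the hill-cutting technique for one-counter automata~\cite{VP}. The scheme of repeatedly discarding letters that no solution can use comes from Dong's algorithm.

\section{Main results}

Throughout, ``2-step nilpotent'' includes abelian. Our first result holds in every dimension and every class above two.

\begin{theorem}\label{thm:hard}
Let $G$ be a subgroup of $\UT(n,\Q)$ that is not 2-step nilpotent. Then Intersection Emptiness in $G$ is PSPACE-hard, even for two semigroups of which one is a fixed subgroup.
\end{theorem}

With Dong's theorem, this determines all the tractable cases.

\begin{cor}
Unless $\mathrm{PTIME}=\mathrm{PSPACE}$, Intersection Emptiness in a subgroup $G$ of $\UT(n,\Q)$ is in PTIME if and only if $G$ is 2-step nilpotent.
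\end{cor}

Our second result is an algorithm. The number $M$ of semigroups is part of its input.

\begin{theorem}\label{thm:pspace}
Fix a direct product $G=G_1\times G_2$ of groups of unitriangular rational matrices. Suppose that $G_2$ is 2-step nilpotent and that one of the following holds.
\begin{itemize}
\item[(a)] $G_1=\UT(4,\Q)$.
\item[(b)] $G_1$ has Hirsch length at most five.
\item[(c)] The Lie algebra of $G_1$ has an abelian ideal of codimension one.
\end{itemize}
Then Rational Intersection Emptiness in $G$ is in PSPACE. Consequently, problems i and ii are PSPACE-complete in every subgroup of $G$ that is not 2-step nilpotent.
\end{theorem}

Case (c) includes $\Z^m\rtimes_A\Z$ for every unipotent integer matrix $A$, so it contains groups of every class. The numbers four and five in (a) and (b) cannot be increased.

\begin{theorem}\label{thm:undec}
The following hold for two semigroups, of which one is a fixed abelian subgroup.
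\begin{itemize}
\item[(i)] Rational Intersection Emptiness is undecidable in a subgroup of $\UT(5,\Z)$ of Hirsch length six.
\item[(ii)] Intersection Emptiness is undecidable in $\UT(6,\Z)$.
\end{itemize}
\end{theorem}

Thus Rational Intersection Emptiness in $\UT(n,\Q)$ is decidable exactly when $n\le4$. Intersection Emptiness is in PTIME for $n\le3$, PSPACE-complete for $n=4$, and undecidable for $n\ge6$. We do not settle its decidability for finitely generated semigroups when $n=5$.

\section{Preliminaries}

\paragraph*{Lie algebras and characters}
For $S\subseteq\UT(n,\Q)$, let $\Lie(S)$ be the Lie algebra over $\Q$ generated by $\log S$. A group $G$ has the same class as $\Lie(G)$, and its \emph{Hirsch length} is $\dim\Lie(G)$. The lower central series of a Lie algebra $\fg$ is $\gamma_1(\fg)=\fg$, $\gamma_{k+1}(\fg)=[\fg,\gamma_k(\fg)]$. We write $\gamma_k$ when $\fg$ is understood. We use the following standard facts; see~\cite[Chapter~6]{Segal} for the Mal'cev correspondence and~\cite{NT} for (F3).
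\begin{itemize}
\item[(F1)] A subset generates a nilpotent Lie algebra $\fg$ if and only if it spans $\fg/\gamma_2$. Every proper subalgebra is an ideal of codimension one in a larger subalgebra.
\item[(F2)] For $\fg=\Lie(S)$, the set $\exp\fg$ is a group, and $g\mapsto\log g+\gamma_2$ is a homomorphism onto $\fg/\gamma_2$. Every element of $\exp\fg$ has a positive power in the group generated by $S$.
\item[(F3)] A non-empty subsemigroup $S$ of a nilpotent group generates the group $SS^{-1}$.
\end{itemize}
A \emph{character} of $\fg$ is a $\Q$-linear map $f\colon\fg\to\R$ vanishing on $\gamma_2$. We put $f(g)=f(\log g)$, which makes $f$ a homomorphism on $\exp\fg$.

\paragraph*{Rational subsemigroups}
An \emph{automaton} is a finite directed graph with a base state and with edges labelled by elements of $G$. The \emph{value} of a path is the product of its labels, and we use the same symbol for a path and its value. A \emph{loop} is a closed path at the base. The values of the non-empty loops form a semigroup. The semigroups obtained in this way are the inputs of problem ii. They are exactly the semigroups generated by rational subsets of $G$.

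\paragraph*{Convex geometry}
A finite set $C\subseteq\Q^d$ \emph{positively spans} if every vector is a non-negative combination of its elements. Equivalently, no non-zero real functional is non-negative on $C$. If such a set consists of integer vectors with entries bounded by $L$, and $d\ge1$, then every real functional $f$ satisfies
\begin{equation}\label{eq:cramer}
\min_{v\in C}f(v)\le-\frac{\|f\|_\infty}{d!\,L^d}.
\end{equation}
Indeed, each signed coordinate vector is a non-negative combination of linearly independent elements of $C$, and Cramer's rule bounds the coefficients.

\paragraph*{Small numbers}
Let $B=2^s$, where $s$ is the length of the input. A quantity is \emph{small} if it is at most $B^{O(1)}$. For a parameter $\ell\ge1$, it is \emph{$\ell$-small} if it is at most $(B\ell)^{O(1)}$. For rational numbers, matrices and polynomials, these bounds refer to all numerators and denominators. The implied constants depend only on $G$ and on the constants in the hypotheses of the statement at hand.

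Since $n$ is fixed, a product of $\ell$ input matrices or their inverses is $\ell$-small. The logarithms of all such products, of any length, have a small common denominator. Linear algebra in bounded dimension preserves smallness.

\section{A criterion for non-empty intersection}

In this section we work in a group $G$ whose Lie algebra satisfies $[\gamma_2,\gamma_3]=0$. This condition passes to subalgebras and direct sums. It holds in class at most four and when $\gamma_2$ is abelian, so it holds for the groups of Theorem~\ref{thm:pspace}.

The simplest obstruction to intersection is a family of characters separating the semigroups. We show that any other obstruction comes from a subalgebra of a special kind. Call a proper subalgebra $\fk$ of $\fg$ \emph{critical} if it contains $\gamma_2$ and there is a $\Q$-linear map $\lambda\colon\gamma_3\to\R$ such that:
\begin{itemize}
\item $\fk=\{X\in\fg\mid\lambda([X,\gamma_2])=0\}$;
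\item if $\gamma_5=0$, then some $\xi\in\fk$ satisfies $\lambda([X,[X,\xi]])>0$ for all $X\in\fg\setminus\fk$.
\end{itemize}

\begin{prop}\label{prop:criterion}
Let $S_1,\dots,S_M$ be arbitrary non-empty subsemigroups of $G$. Put $\fg_i=\Lie(S_i)$ and $\fh=\bigcap_i\fg_i$. Suppose that:
\begin{itemize}
\item[(i)] no $\fg_i$ has a critical subalgebra containing $\fh$;
\item[(ii)] whenever characters $f_i$ of $\fg_i$ satisfy $f_i\ge0$ on $S_i$ and $\sum_if_i=0$ on $\fh$, they are all zero.
\end{itemize}
Then $S_1\cap\dots\cap S_M\ne\emptyset$.
\end{prop}

\begin{proof}
Consider the monoid $T=\prod_i(S_i\cup\{I\})$, with Lie algebra $\fg=\bigoplus_i\fg_i$. Let $\fd\subseteq\fg$ be the diagonal copy of $\fh$. For a subalgebra $\fk$, put $T_\fk=T\cap\exp\fk$. Call $\fk$ \emph{recurrent} if for every $g\in T$ there is $g'\in T$ with $gg'\in T_\fk$. A subalgebra containing a recurrent one is recurrent. If $\fd$ is recurrent, taking $g\in\prod_iS_i$ gives a common element. Suppose therefore that $\fd$ is not recurrent.

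We first note that a recurrent $\fk$ satisfies $\Lie(T_\fk)=\fk$. By (F2) and (F3), any element of $\exp\fk$ has a positive power $gh^{-1}$ with $g,h\in T$. Choose $g'\in T$ with $gg'\in T_\fk$. Then $hg'\in T_\fk$ as well, and $gh^{-1}=(gg')(hg')^{-1}$.

\emph{Step 1: a non-negative character.}
By (F1), there is a chain of subalgebras from $\fd$ to $\fg$, each an ideal of codimension one in the next. It has consecutive terms $\fk_0\subset\fk$ of which only $\fk$ is recurrent. Let $\varphi\colon\fk\to\Q$ have kernel $\fk_0$. If $\varphi$ took both signs on $T_\fk$, then $\varphi(T_\fk)$ would be a subgroup of $\Q$, and $\fk_0$ would be recurrent.

Hence there is a pair $(\fk,f)$ in which $\fk\supseteq\fd$ is recurrent, and $f$ is a non-zero character of $\fk$ that vanishes on $\fd$ and is non-negative on $T_\fk$. Choose such a pair with $\dim\fk$ maximal.

\emph{Step 2: conjugating the character.}
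Let $X\in\fg\setminus\fk$ satisfy $[X,\fk]\subseteq\fk$. Put $\fk'=\fk+\Q X$, and let $\varphi$ be the character of $\fk'$ with kernel $\fk$ and $\varphi(X)=1$. Since $\Lie(T_{\fk'})=\fk'$, some $u\in T_{\fk'}$ has $\varphi(u)\ne0$. Since $\fk$ is recurrent, some $v\in T_{\fk'}$ has $\varphi(v)=-\varphi(u)$. For $s\in T_\fk$ and $j,m\in\N$,
\[
0\le f(u^js^mv^j)=m\,f(u^jsu^{-j})+f(u^jv^j).
\]
Thus $f(u^jsu^{-j})\ge0$, and likewise $f(v^jsv^{-j})\ge0$. Conjugation by $g\in\exp\fk'$ acts on $\fk/[\fk,\fk]$ as $\exp(\varphi(g)\ad X)$. Therefore the polynomial
\[
P_s(r)=f\big(\exp(r\ad X)\log s\big)
\]
is non-negative on $\varphi(u)\Z$.

We claim that the character $f\circ(\ad X)^2$ of $\fk$ is non-zero. Otherwise each $P_s$ is affine, and hence constant. Then the character $f\circ\ad X$ vanishes on $T_\fk$, and so on $\fk$. It follows that $f$ extends to a character $f_0$ of $\fk'$. If $g,h\in T_{\fk'}$ and $\varphi(g)>0>\varphi(h)$, then some product $g^ah^b$ with $a,b>0$ lies in $T_\fk$, which gives
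\[
f_0(g)/\varphi(g)\ge f_0(h)/\varphi(h).
\]
Choose $\mu\in\R$ between the supremum of the right side and the infimum of the left side. Then $f_0-\mu\varphi$ extends $f$ and is non-negative on $T_{\fk'}$. This contradicts maximality and proves the claim.

\emph{Step 3: identifying $\fk$.}
If $\gamma_2(\fg)\not\subseteq\fk$, then (F1) applied to $\fk+\gamma_2(\fg)$ gives an $X$ as in Step~2 that lies in $\gamma_2(\fg)$. But then $[X,[X,\fk]]\subseteq[\gamma_2,\gamma_3]=0$, contrary to the claim. So $\gamma_2(\fg)\subseteq\fk$, and Step~2 applies to every $X\notin\fk$. Consequently
\[
\fk=\{X\in\fg\mid f([X,\gamma_2(\fg)])=0\}=\bigoplus_i\fk_i,
\qquad
\fk_i=\{X\in\fg_i\mid f([X,\gamma_2(\fg_i)])=0\}.
\]
Each $\fk_i$ contains $\fh$, because $\fd\subseteq\fk$.

Suppose that $\gamma_5(\fg_i)=0$ and $X\in\fg_i\setminus\fk_i$. Then $P_s$ has degree at most three. Being non-negative on $\varphi(u)\Z$, it has zero cubic coefficient and non-negative quadratic coefficient. So the non-zero character $f\circ(\ad X)^2$ is non-negative on $T_\fk$. Choose finitely many elements of $\log T_\fk$ generating $\fk$, and let $\xi_i$ be the $i$-th component of their sum. Then $f([X,[X,\xi_i]])>0$ for all these $X$.

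Thus each $\fk_i$ is either critical or equal to $\fg_i$. By (i), $\fk=\fg$. The restrictions of $f$ to the $\fg_i$ now contradict (ii).
\end{proof}

The criterion yields a Helly-type theorem, which lets us bound $M$. For affine semigroups, theorems of this type appear in~\cite{DOW}.

\begin{prop}\label{prop:helly}
Let $d=\dim\Lie(G)$. If every subfamily of at most $(d+1)^2+1$ of the subsemigroups $S_1,\dots,S_M$ of $G$ has a common element, then so does the whole family.
\end{prop}

\begin{proof}
For a set $A$ of indices put $S_A=\bigcap_{i\in A}S_i$. Start with $A=\{1\}$. While some set $J$ of at most $d+1$ indices has $\Lie(S_{A\cup J})\ne\Lie(S_A)$, replace $A$ by $A\cup J$. The dimension drops each time, so there are at most $d$ replacements, and all the intersections considered are non-empty.

For the final $A$, put $\fh=\Lie(S_A)$ and $T_i=S_{A\cup\{i\}}$. Let $C_i$ be the real cone generated by the image of $T_i$ in $(\fh/\gamma_2(\fh))\otimes\R$. Any $d+1$ or fewer of these cones contain a common spanning set, so their interiors meet. By Helly's theorem, all the $C_i$ have a common interior point. Characters that are non-negative on the respective $T_i$ and sum to zero must vanish at this point, so they are zero. Thus the $T_i$ satisfy condition (ii) of Proposition~\ref{prop:criterion}. They satisfy (i) because $\Lie(T_i)=\fh$.
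\end{proof}

\section{A combinatorial problem for graphs with one counter}\label{sec:counter}

When a critical subalgebra is a hyperplane, we will record the character defining it in a counter. This section shows that small values of the counter suffice. Its main results are Propositions~\ref{prop:cone} and~\ref{prop:face}.

Take an automaton with a small number $N$ of states, whose labels are input matrices or $I$. Give each edge an \emph{increment} in $\{-1,0,1\}$. The \emph{cover} of the automaton has vertices $(s,x)$, where $s$ is a state and $x\in\Z$ is the \emph{height}. Each edge lifts to every height, and changes the height by its increment. The base of the cover is the base state at height zero.

A \emph{counter graph} $\mB$ is a strongly connected subgraph of a cover, containing the base and at least one edge. Let $S(\mB)$ be the semigroup of values of its non-empty loops, and put $\fg=\Lie(S(\mB))$. For each vertex $v$, fix a shortest path $\tau_v$ from the base to $v$. If $\theta$ is a path from $v$ to $v'$, then $\tau_v\theta\tau_{v'}^{-1}$ is a quotient of two loop values. Its image in $\fg/\gamma_2$ is the \emph{weight} $\wt(\theta)$. Weights add along paths, and the weight of a loop is the image of its value. We evaluate characters on paths through their weights.

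A \emph{hill} is a triple $h=(\beta,\alpha,\beta')$ of consecutive paths of the automaton, with total increments $k,0,-k$, such that $\beta$ and $\beta'$ are closed. If $k=0$, we require that $\alpha$ and $\beta'$ be empty and $\beta$ non-empty, and call the hill \emph{flat}. The length of $h$ is that of $\beta\alpha\beta'$. The hill \emph{occurs at $x$} if $kx\ge0$ and the lift of $\beta\alpha\beta'$ starting at height $x$ lies in $\mB$.

We call $\mB$ \emph{pumpable} if there is a non-decreasing $\ell$-small function $H(\ell)\ge1$ with the following property. Whenever a hill of length at most $\ell$ occurs at $x$ with $|x|\ge H(\ell)$, the lift of $\beta^j\alpha(\beta')^j$ from height $x$ lies in $\mB$ for every $j\ge0$. In this situation the \emph{gain} of the hill is $D_h(x)=\wt(\beta\alpha\beta')-\wt(\alpha)$, with both paths lifted from height $x$. For any path $g$ from the base to their starting vertex,
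\begin{equation}\label{eq:gain}
D_h(x)=g\,\log(\beta\alpha\beta'\alpha^{-1})\,g^{-1}+\gamma_2.
\end{equation}
This follows by comparing the loops $g\beta\alpha\beta'g'$ and $g\alpha g'$, where $g'$ is a return path.

For the rest of the section, $\mB$ is pumpable. We give the arguments for positive heights; those for negative heights are symmetric.

\begin{lem}\label{lem:hill}
\begin{itemize}
\item[(i)] Suppose that a simple path or simple cycle has maximal height $m\ge N^2$, and that both its ends have height at most $m-N^2$. Then it contains a hill of length at most $2N^3$, with $0<k\le N^2$, occurring at a height at least $m-N^2$.
\item[(ii)] On a shortest path from the base to a vertex of height $x$, or back, all heights have absolute value at most $\max(|x|,H(2N^3))+N^2$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a visit to height $m$. For each $y\in[m-N^2,m]$, record the states at the last visit to $y$ up to that moment and at the first visit from that moment on. Two of these $N^2+1$ heights give the same pair of states, and the four visits delimit a hill. It stays among the $N(N^2+1)$ vertices with these heights. This proves (i). A path violating (ii) could be shortened by replacing such a hill by its middle part $\alpha$.
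\end{proof}

Put $H_1(\ell)=H(\ell+6N^3)+N^2$. The next lemma says that the gain of a high hill is already determined by low occurrences of the same hill.

\begin{lem}\label{lem:poly}
Let a hill $h$ of length at most $\ell$, with increments $k,0,-k$, occur at $x$, where $|x|\ge H_1(\ell)$. There are integers $x_0,k_0$ of the same sign as $x$, with
\[
H_1(\ell)\le|x_0|<H_1(\ell)+N^2,\qquad 0<|k_0|\le N^2,
\]
and a polynomial map $p$ of degree less than $n$, such that $h$ occurs at $y$ with $D_h(y)=p(y)$ for all
\[
y\in(x+k\N)\cup(x_0+k\N)\cup(x_0+k_0\N).
\]
\end{lem}

\begin{proof}
Let $g$ be a shortest path from the base to the start of the hill, and $g'$ a shortest path from its end to the base. Their heights are at most $x+N^2$. For $y\in[x-N^2,x]$, record the states at the last visit of $g$ to $y$ and at the first visit of $g'$ to $y$. Two heights $y<y+k_0$ give the same pair. We obtain factorizations $g=g_1\beta_0g_2$ and $g'=g_2'\beta_0'g_1'$, and a hill
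\[
(\beta_0,\ g_2\beta\alpha\beta'g_2',\ \beta_0')
\]
occurring at $y\ge H(\ell+6N^3)$. Its length is at most $\ell+2N(2N^2+1)\le\ell+6N^3$, so it can be pumped. Thus, for every $j\ge0$, the hill $h$ occurs at $x+(j-1)k_0$ and is reached by the path $g_1\beta_0^jg_2$. By~\eqref{eq:gain}, $D_h$ agrees on $x-k_0+k_0\N$ with a polynomial $p$ of degree less than $n$.

If $x\ge H_1(\ell)+N^2$, repeat the argument at $x-k_0$. The old and new progressions have infinitely many common points, so the polynomial does not change. Eventually we reach a height $x_0$ in the required range, and we let $k_0$ be the step found there.

Finally, if $k\ne0$, pumping $h$ itself shows that it occurs on $x+k\N$ and on $x_0+k\N$. By~\eqref{eq:gain}, its gain is polynomial on each of these progressions. Both polynomials agree with $p$ at infinitely many points.
\end{proof}

Take $\ell=2N^3$. To each triple $(h,x_0,k_0)$ arising in Lemma~\ref{lem:poly} we attach a polynomial map $q$ of degree at most $n$.
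\begin{itemize}
\item If $h$ is flat, then $q(j)=p(x_0+jk_0)$. This is the weight of a closed path.
\item Otherwise $q(j)$ is the weight of the loop $g\beta^j\alpha(\beta')^jg'$, where $g$ and $g'$ are shortest paths joining the base to the occurrence at $x_0$ and back. Thus $q(j+1)-q(j)=p(x_0+jk)$.
\end{itemize}
Let $\mQ$ be the finite set of these maps. Let $C_R$ be the set of weights of simple cycles of $\mB$ with heights in $[-R,R]$.

\begin{prop}\label{prop:cone}
There is a $J$-small function $R(J)$ such that the following hold for every integer $J\ge1$.
\begin{itemize}
\item[(i)] For $q\in\mQ$ and integers $0\le j\le J$, the vector $q(j)$ is a sum of elements of $C_{R(J)}$.
\item[(ii)] Let $f$ be a character that is non-negative on $C_{R(J)}$. If all the polynomials $j\mapsto f(q(J+j))$, for $q\in\mQ$, have non-negative coefficients, then $f$ is non-negative on every closed path of $\mB$.
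\end{itemize}
\end{prop}

\begin{proof}
The closed paths defining $q(0),\dots,q(J)$ have $J$-small heights, which gives (i). Enlarge $R(J)$ so that it is at least $H_1(2N^3)+(J+2)N^2$.

Suppose (ii) fails, and take a shortest closed path on which $f$ is negative. It is a simple cycle, and it leaves $[-R(J),R(J)]$. Say its maximal height is $m>R(J)$. If its minimal height exceeds $m-N^2$, it is a flat hill of length at most $N^3$. Otherwise start it at a lowest vertex and apply Lemma~\ref{lem:hill}(i). In both cases it contains a hill $h$ of length at most $2N^3$, with $0\le k\le N^2$, at a height $x\ge m-N^2$.

Take $p,x_0,k_0$ from Lemma~\ref{lem:poly}, and the attached $q$. For some real $j\ge J$, the number $f(D_h(x))=f(p(x))$ equals $f(q(j))$ in the flat case and $f(q(j+1))-f(q(j))$ otherwise. It is therefore non-negative. Replacing $\beta\alpha\beta'$ by $\alpha$ gives a shorter closed path on which $f$ is negative, a contradiction.
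\end{proof}

If a character $f$ vanishes on $C_{R(n)}$, then every $f\circ q$ vanishes by (i). Applying (ii) to $f$ and $-f$ gives $f=0$. So $C_{R(n)}$ spans $\fg/\gamma_2$. By Lemma~\ref{lem:hill}(ii), each element of $C_R$ is a difference of weights of two loops of $R$-small length. Hence, by (F1), \emph{$\fg$ is generated by the logarithms of boundedly many loops of small length.}

We can therefore identify $\fg/\gamma_2$ with some $\Q^d$ by a small linear map, in such a way that all weights are integer vectors. The elements of $C_R$ are then $R$-small. By interpolation, the maps in $\mQ$ are small, and the polynomials $p$ of Lemma~\ref{lem:poly} are $\ell$-small.

\begin{prop}\label{prop:face}
Let $f$ be a small rational character that is non-negative on all closed paths of $\mB$ and zero on some non-empty loop. Let $\mB'$ be the union of the loops on which $f$ is zero. Then $\mB'$ is a pumpable counter graph, and $\Lie(S(\mB'))\subseteq\ker f$.
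\end{prop}

\begin{proof}
The graph $\mB'$ is strongly connected. Given a loop $\theta$ of $\mB'$, concatenate zero loops to get a zero loop $\theta'$ that uses each edge at least as often as $\theta$ does. The surplus edges decompose into cycles of $\mB$, so $0\le f(\theta)\le f(\theta')=0$. This proves the last assertion.

Flat hills can always be pumped. Let a non-flat hill of length at most $\ell$ occur in $\mB'$ at $x$, with $|x|\ge H_1(\ell)$, and let $p$ be its polynomial in $\mB$. Extend the hill to a loop $g\beta\alpha\beta'g'$ of $\mB'$. The loops $g\beta^j\alpha(\beta')^jg'$ lie in $\mB$. Taking $j=0$ and $j=2$ gives
\[
f(p(x))\le0\le f(p(x+k)).
\]
So $f\circ p$ has a root of absolute value at least $|x|$. The roots of a non-zero $\ell$-small polynomial have an $\ell$-small bound. If $|x|$ exceeds this bound, then $f\circ p=0$, and all the pumped loops lie in $\mB'$.
\end{proof}

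\section{A polynomial space algorithm for Intersection Emptiness}

In this section $G$ is a group as in Theorem~\ref{thm:pspace}. For a subalgebra $\fg$ of $\Lie(G)$, put
\[
\fc(\fg)=\{X\in\fg\mid[X,\gamma_2]\subseteq\gamma_4\}.
\]
This subspace contains $\gamma_2$, so every hyperplane containing it is an ideal. It equals $\fg$ when $\fg$ is 2-step nilpotent. We need two lemmas, whose proofs are in Appendix~\ref{app}. The first is the reason why one counter is enough.

\begin{lem}\label{lem:algebra}
If a subalgebra $\fg$ of $\Lie(G)$ has a critical subalgebra $\fk$, then $\fc(\fg)\subseteq\fk$, and every hyperplane of $\fg$ containing $\fc(\fg)$ is 2-step nilpotent.
\end{lem}

\begin{lem}\label{lem:lp}
Let $d$ be bounded, and let $C_1\subseteq C_2\subseteq\cdots\subseteq\Z^d$ be such that the elements of $C_R$ are $R$-small. Let $\mQ$ be a finite set of small polynomial maps of bounded degree. Let $R(J)$ be $J$-small, and suppose that $q(J)$ is a sum of elements of $C_{R(J)}$ for all $q\in\mQ$ and $J\ge1$. Then one of the following holds.
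\begin{itemize}
\item[(i)] $C_R$ positively spans for some small $R$.
\item[(ii)] There are a small $J$ and a small non-zero integer functional $f$ such that $f\ge0$ on $C_{R(J)}$ and all the polynomials $j\mapsto f(q(J+j))$ have non-negative coefficients.
\end{itemize}
\end{lem}

Let $S_1,\dots,S_M$ be given by automata. A \emph{certificate} consists of non-empty finite sets $\Sigma_i\subseteq S_i$ with the following properties, where $\fg_i=\Lie(\Sigma_i)$ and $\fh=\bigcap_i\fg_i$.
\begin{itemize}
\item[(C1)] For each $i$ with $\fc(\fg_i)+\fh\ne\fg_i$, some hyperplane of $\fg_i$ containing $\fc(\fg_i)+\fh$ is not 2-step nilpotent. These hyperplanes are included in the certificate.
\item[(C2)] The images of the $\Sigma_i$ together positively span the quotient $V$ of $\bigoplus_i\fg_i/\gamma_2(\fg_i)$ by the diagonal image of $\fh$. Here $\Sigma_i$ is mapped into the $i$-th summand.
\end{itemize}

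\begin{prop}\label{prop:cert}
If a certificate exists, then $\bigcap_iS_i\ne\emptyset$. Conversely, if $M$ is bounded and $\bigcap_iS_i\ne\emptyset$, then there is a certificate consisting of small hyperplanes and the values of boundedly many loops of small length.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:algebra}, (C1) implies condition (i) of Proposition~\ref{prop:criterion} for the semigroups $\langle\Sigma_i\rangle$. Functionals on $V$ are tuples of characters whose sum vanishes on $\fh$, so (C2) is condition (ii). This proves the first assertion.

Now suppose $S=\bigcap_iS_i\ne\emptyset$. We maintain pumpable counter graphs $\mB_i$ with
\[
S\subseteq S(\mB_i)\subseteq S_i,
\]
such that for each $i$, either all increments of $\mB_i$ are zero or $\fg_i=\Lie(S(\mB_i))$ is 2-step nilpotent. Initially $\mB_i$ is the strongly connected component of the base in the $i$-th automaton, with zero increments. Put $\fh=\bigcap_i\fg_i$, and note that $\log S\subseteq\fh$. By Section~\ref{sec:counter}, these algebras have small bases. For each $i$ with $\fc(\fg_i)+\fh\ne\fg_i$, choose a small hyperplane $\fk_i$ containing $\fc(\fg_i)+\fh$.

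\emph{Case 1: some $\fk_i$ is 2-step nilpotent.}
Since $\fc(\fg_i)\ne\fg_i$, the algebra $\fg_i$ is not 2-step nilpotent. So $\mB_i$ has zero increments and is a finite automaton. Choose a character with kernel $\fk_i$ whose values on the edges are small integers, and use these values as increments. Subdivide the edges, using the label $I$, to bring the increments into $\{-1,0,1\}$. The number of states remains small.

Replace $\mB_i$ by the strongly connected component of the base in the resulting cover. Its loops correspond to the old loops with value in $\exp\fk_i$. So its semigroup contains $S$, and its Lie algebra lies in $\fk_i$. It is pumpable with $H=1$, because pumping does not change the ends of a path.

\emph{Case 2: no $\fk_i$ is 2-step nilpotent.}
Then the algebras $\fg_i$ satisfy (C1). Choose small coordinates on $V$ in which all weights are integral. Apply Lemma~\ref{lem:lp} to the images in $V$ of the sets $C_R$ and $\mQ$ of all the graphs $\mB_i$, taking for $R(J)$ the largest of the functions given by Proposition~\ref{prop:cone}.

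Suppose alternative (ii) holds. By Proposition~\ref{prop:cone}, we obtain small rational characters $f_i$, not all zero, such that $f_i\ge0$ on the closed paths of $\mB_i$ and $\sum_if_i=0$ on $\fh$. Each $f_i$ must vanish on $S$. Replace each $\mB_i$ by the graph given by Proposition~\ref{prop:face}. The required properties are preserved, and some $\fg_i$ becomes smaller.

Suppose alternative (i) holds. Choose boundedly many cycles $c$ of small height and length whose weights positively span $V$. Join each to the base by paths $g,g'$ of small length. The loop $gc^mg'$ has weight $m\wt(c)+\wt(gg')$. By~\eqref{eq:cramer}, these loops still positively span $V$ for a suitable small $m$. For each $i$, add a non-empty bounded set of non-empty loops of small length whose logarithms generate $\fg_i$. We have obtained a certificate.

Every round that does not produce a certificate decreases $\sum_i\dim\fg_i$. So there are boundedly many rounds, and all the implied constants depend only on $G$ and the bound on $M$.
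\end{proof}

\begin{quote}
\textbf{Algorithm 1: Rational Intersection Emptiness in $G$.}

\textbf{Input:} Automata defining $S_1,\dots,S_M$.\\
\textbf{Output:} \textbf{True} if $\bigcap_iS_i$ is empty, and \textbf{False} otherwise.

\textbf{Step 1.} Enumerate the subfamilies of at most $(\dim\Lie(G)+1)^2+1$ semigroups.

\textbf{Step 2.} For each, decide whether it has a certificate within the bounds of Proposition~\ref{prop:cert}.

\textbf{Step 3.} Return \textbf{False} if every subfamily has one, and \textbf{True} otherwise.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Algorithm~1 is correct by Propositions~\ref{prop:helly} and~\ref{prop:cert}. In Step~2, guess each loop one edge at a time, storing only the current state, length and value. These are small, so they occupy polynomially many bits. Then guess the hyperplanes, check (C1) by linear algebra, and check (C2) by linear programming. By Savitch's theorem, Step~2 can be carried out in deterministic polynomial space. The completeness assertion follows from Theorem~\ref{thm:hard}, which we prove next.
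\end{proof}

\section{PSPACE-hardness in every class above two}

\subsection{The Engel group}

Let $E$ be the group of pairs $(P,u)$, where $P\in\Q[x]$ has degree at most two and $u\in\Q$, with product
\begin{equation}\label{eq:product}
(P,u)(P',u')=\big(P(x)+P'(x+u),\ u+u'\big).
\end{equation}
This is the rational Engel group. Consider its subgroup $Z=\{(P,0)\mid P(0)=0\}$. A product $(P_1,u_1)\cdots(P_r,u_r)$ lies in $Z$ if and only if
\begin{equation}\label{eq:inZ}
\sum_iu_i=0\qquad\text{and}\qquad\sum_iP_i(u_1+\dots+u_{i-1})=0.
\end{equation}
We regard $u_1+\dots+u_{i-1}$ as the position at which the $i$-th letter is read.

We reduce from the following problem. An \emph{instruction} is a triple $(j,e,u)$ with $1\le j\le k$ and $e,u\in\Z^k$. It is \emph{applicable} at $c\in\Z^k$ if $c_i=e_i$ for all $i\ge j$, and it then leads to $c+u$. We are given instructions, a target $c^*$ and an integer $T$, all in binary. We are promised that if $c^*$ is reachable from $0$, then it is reachable in at most $T$ steps. The question is whether it is reachable.

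This problem is PSPACE-hard by the theorem of Fearnley and Jurdzi\'nski~\cite{FJ} that reachability in bounded counter-stack automata is PSPACE-hard. A transition of such an automaton tests all counters above some index for equality with constants, resets some of the tested counters, and adds constants to the others. Their reduction supplies, in binary, a bound on all reachable counter values. To obtain our formulation, store the control location in a new top coordinate, and implement a reset by subtracting the tested value. Take for $T$ the number of configurations within the bound.

As in~\cite{FJ}, we pack the counters into the digits of one integer. Since a semigroup has no tests, we replace the tests by quadratic costs.

\begin{prop}\label{prop:engel}
Given a finite set $\mG\subseteq E$ of pairs with integer coefficients, it is PSPACE-hard to decide whether $\langle\mG\rangle\cap Z=\emptyset$.
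\end{prop}

\begin{proof}
Add a \emph{restart} instruction $(1,c^*,-c^*)$. Let $m\ge1$ bound the absolute values of the entries of all the vectors in the instructions. Put
\[
K=2T+2,\qquad b=(2K+1)m,\qquad R=2b(2K+1),\qquad\nu(c)=\sum_{i=1}^kc_iR^i.
\]
The \emph{cost} of an instruction $\iota=(j,e,u)$ at position $x$ is
\[
P_\iota(x)=1+\left(\frac{x-\nu(e)}{2bR^{j-1}}\right)^2.
\]
Suppose $\iota$ is applicable at $c$ and $\|c-e\|_\infty\le b$. Then $|\nu(c-e)|\le2bR^{j-1}$. Suppose instead that it is not applicable, with the same bound on $c-e$. The highest non-zero coordinate of $c-e$ then has an index $i\ge j$, and $|\nu(c-e)|\ge R^i-2bR^{i-1}\ge4bKR^{j-1}$. Hence, when $c$ is a sum of at most $2K$ update vectors,
\begin{equation}\label{eq:gap}
P_\iota(\nu(c))\le2\ \text{ if $\iota$ is applicable at $c$},\qquad P_\iota(\nu(c))>2K\ \text{ otherwise}.
\end{equation}
Also, the restart costs more than $2K$ at every position in $R\Z$ other than $\nu(c^*)$.

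Let $\Lambda=(2bR^{k-1})^2$, so that every $\Lambda P_\iota$ has integer coefficients. The set $\mG$ consists of:
\begin{itemize}
\item $(\Lambda P_\iota,\nu(u))$ for each original instruction $\iota=(j,e,u)$;
\item $(\Lambda(P_\iota-K),-\nu(c^*))$ for the restart $\iota$;
\item the central element $(1,0)$.
\end{itemize}
It is computable in polynomial time. By~\eqref{eq:inZ}, $\langle\mG\rangle$ meets $Z$ if and only if some non-empty sequence of instructions returns to position $0$ with total cost at most $rK$, where $r$ is its number of restarts. Any shortfall is made up by copies of $(1,0)$.

If $c^*$ is reachable, a run of length at most $T$ followed by a restart costs at most $2(T+1)=K$.

Conversely, suppose $c^*$ is not reachable and such a sequence exists. Every instruction costs at least one, so $r\ge1$. Cut the sequence after each restart, obtaining segments $s_1,\dots,s_r$ and a remainder. Call a segment \emph{expensive} if it costs more than $2K$.

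A segment starting at position $0$ is expensive. This is clear if it has more than $2K$ letters. Otherwise it follows from~\eqref{eq:gap}, since some instruction of the segment, run from $c=0$, must be inapplicable. If $s_i$ starts at another position, then the preceding restart was read at a multiple of $R$ other than $\nu(c^*)$, so $s_{i-1}$ is expensive. At least $r/2$ segments are therefore expensive. The total cost exceeds $rK$, a contradiction.

The proposition follows because PSPACE is closed under complement.
\end{proof}

\subsection{Arbitrary groups of class at least three}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There are $X,Y\in\Lie(G)$ with $[X,[X,Y]]\ne0$. Otherwise the triple bracket would be alternating, and the Jacobi identity would force it to vanish. Let $\fl$ be generated by $X$ and $Y$. Its quotient by a hyperplane of $\gamma_3(\fl)$ containing $\gamma_4(\fl)$ has dimension four and class three. There is only one such Lie algebra over $\Q$, namely that of $E$. So there is a surjective homomorphism $\psi\colon\exp\fl\to E$.

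By (F2), there are an integer $D\ge1$ and elements $g_1,\dots,g_4\in G\cap\exp\fl$ whose images are $(Dx^2,0)$, $(Dx,0)$, $(D,0)$ and $(0,D)$. Let $\Gamma$ be the group they generate, and put $\widetilde Z=\Gamma\cap\psi^{-1}(Z)$. As a subgroup of a finitely generated nilpotent group, $\widetilde Z$ is finitely generated, also as a semigroup. These data depend only on $G$.

The automorphism $\delta(P,u)=(D^3P(x/D),Du)$ of $E$ preserves $Z$. For $g=(ax^2+bx+c,u)$ with integer coefficients, put
\[
\widetilde g=g_1^{a}\,g_2^{Db}\,g_3^{D^2c}\,g_4^{u}\in\Gamma.
\]
Then $\psi(\widetilde g)=\delta(g)$. The entries of $\widetilde g$ are fixed polynomials in $a,b,c,u$, so they are computable in polynomial time. Finally, $\langle\widetilde g\mid g\in\mG\rangle$ meets $\widetilde Z$ if and only if $\langle\mG\rangle$ meets $Z$. Proposition~\ref{prop:engel} completes the proof.
\end{proof}

\section{Undecidability in $\UT(5,\Z)$ and $\UT(6,\Z)$}

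Consider a finite directed graph with a base state, in which each edge $e$ carries a vector $\pi_e\in\Z^2$ and a \emph{test} $t_e\in\{0,x^2,y^2\}$. A non-empty loop $e_1\cdots e_m$ is \emph{valid} if
\[
\sum_i\pi_{e_i}=0\qquad\text{and}\qquad\sum_it_{e_i}(p_i)=0,\qquad\text{where }p_i=\pi_{e_1}+\dots+\pi_{e_{i-1}}.
\]
The graph is \emph{alternating} if its states are divided into even and odd ones in the following way. Edges with test $x^2$ go from even to odd, edges with test $y^2$ go from odd to even, both kinds have $\pi_e=0$, and all other edges preserve parity. The next lemma is a form of Minsky's simulation by multiplication and division~\cite[Chapter~14]{Minsky}.

\begin{lem}\label{lem:minsky}
It is undecidable whether an alternating graph has a valid loop.
\end{lem}

\begin{proof}
It is undecidable whether a two-counter machine halts from zero counters~\cite{Minsky}. Encode its counters as $z=2^{c_1}3^{c_2}$. Its increments, decrements and zero tests become finitely many rules of the form: in state $s$, if $z=aj+b$ with $j\in\N$, replace $z$ by $a'j+b'$ and go to state $s'$. Here $a,a'\ge1$ and $b,b'\ge0$.

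For each rule introduce two new states $v,v'$ and five edges:
\[
s\xrightarrow{(-b,b')}v,\qquad
v\xrightarrow{(-a,a')}v,\qquad
v\xrightarrow{\ x^2\ }v',\qquad
v'\xrightarrow{(1,-1)}v',\qquad
v'\xrightarrow{\ y^2\ }s'.
\]
Vectors and tests that are not shown are zero, and only the states $v'$ are odd. Starting from $(z,0)$, both tests can be made to vanish exactly when $z=aj+b$ for some $j\in\N$, and the result is then $(a'j+b',0)$.

Add a new base, with an edge of vector $(1,0)$ to the initial state. At the halting state add a self-loop of vector $(-1,0)$ and an edge to the base. A halting run gives a valid loop. Conversely, every test vanishes on a valid loop, so its part up to the first visit to the halting state is a halting run.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}(i)]
Let $W$ be the $\Z$-module with basis $1,x,y,x^2+y^2$. Translation by $\pi\in\Z^2$ acts on $W$ by a unitriangular matrix $A_\pi$, and this action is faithful. The group $F=W\rtimes\Z^2$, with product as in~\eqref{eq:product}, has Hirsch length six. It embeds in $\UT(5,\Z)$ by
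\[
(P,\pi)\mapsto\begin{pmatrix}A_\pi&P\\0&1\end{pmatrix}.
\]
Given an alternating graph, put $\Phi_s=0$ for even states and $\Phi_s=-x^2$ for odd states. Label an edge $e$ from $s$ to $s'$ by $(P_e,\pi_e)$, where
\[
P_e(p)=t_e(p)+\Phi_{s'}(p+\pi_e)-\Phi_s(p).
\]
This polynomial is $0$ when $t_e=x^2$, is $x^2+y^2$ when $t_e=y^2$, and is affine otherwise. So $P_e\in W$. Along a loop with total vector zero, the terms $\Phi$ cancel. Hence a non-empty loop is valid if and only if its value lies in the subgroup $\{(P,0)\in F\mid P(0,0)=0\}\cong\Z^3$.
\end{proof}

In dimension six there is room for a third counter, which takes over the role of the automaton.

\begin{proof}[Proof of Theorem~\ref{thm:undec}(ii)]
Number the states of the graph by distinct integers, with base $0$. Let $E_{ij}$ be the $6\times6$ matrix units. The maps
\[
\rho(x,y)=I+xE_{12}+yE_{13}-xE_{46}+yE_{56},\qquad\sigma(r)=I+r(E_{23}+E_{45})
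\]
are injective homomorphisms from $\Z^2$ and $\Z$. For an edge $e$ from $s$ to $s'$ with test $t_e=\varepsilon_1x^2+\varepsilon_2y^2$, put
\[
U_e=2E_{25}+2E_{34}+\varepsilon_1E_{24}-\varepsilon_2E_{35},\qquad
h_e=(I+U_e)\rho(\pi_e),\qquad
g_e=\sigma(-s)\,h_e\,\sigma(s').
\]
Let $Z'\cong\Z^7$ be the group of integer matrices $I+U$ such that $U$ is supported in rows $1,2,3$ and columns $4,5,6$, with $U_{25}=U_{34}$ and $U_{16}=0$. We claim that a non-empty product $g_{e_1}\cdots g_{e_m}$ lies in $Z'$ if and only if $e_1\cdots e_m$ is a valid loop.

Let $e_i$ go from $s_i$ to $s_i'$, and put $s_{m+1}=0$ and $r_i=\sum_{j<i}(s_j'-s_j)-s_i$. Then
\[
g_{e_1}\cdots g_{e_m}=\Big(\prod_{i=1}^m\sigma(r_i)\,h_{e_i}\,\sigma(-r_i)\Big)\,\sigma(r_{m+1}).
\]
The sequence of edges is a loop exactly when $r_1=\dots=r_{m+1}=0$.

Restriction to the rows and columns $2,\dots,5$ is a homomorphism. It sends $\sigma(r)h_e\sigma(-r)$ to the identity plus the following block, in rows $2,3$ and columns $4,5$:
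\[
\begin{pmatrix}
\varepsilon_1+2r&2-(\varepsilon_1+\varepsilon_2)r-2r^2\\
2&-\varepsilon_2-2r
\end{pmatrix}.
\]
Such blocks add under multiplication. The $(3,4)$ entry minus the $(2,5)$ entry is $2r^2+(\varepsilon_1+\varepsilon_2)r$. This is positive for every non-zero integer $r$, because $\varepsilon_1+\varepsilon_2\in\{0,1\}$. So if the product lies in $Z'$, its $(2,3)$ entry gives $r_{m+1}=0$, and then the condition $U_{25}=U_{34}$ gives $r_i=0$ for all $i$.

For a loop, the product equals
\[
h_{e_1}\cdots h_{e_m}=\Big(I+\sum_i\rho(p_i)\,U_{e_i}\,\rho(-p_i)\Big)\,\rho\Big(\sum_i\pi_{e_i}\Big).
\]
The matrix $\rho(x,y)U_e\rho(-x,-y)$ is supported in the upper right $3\times3$ block, and its $(2,5)$ and $(3,4)$ entries both equal $2$. Its $(1,6)$ entry is
\[
\varepsilon_1x^2-2xy+2xy+\varepsilon_2y^2=t_e(x,y).
\]
This proves the claim, and Lemma~\ref{lem:minsky} completes the proof.
\end{proof}

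\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
Write $\fc=\fc(\fg)$, and take $\lambda$ and, when $\gamma_5=0$, $\xi$ from the definition of a critical subalgebra. Since $\fk$ is proper, $\lambda\ne0$ and $\gamma_3\ne0$. Hence $\fc\ne\fg$.

Triple brackets in $\fg$ lie in $\Lie(G_1)$ and depend only on the projections of their arguments to $\Lie(G_1)$. In particular, the kernel of this projection lies in both $\fk$ and $\fc$. Passing to the image, we may assume that $G_2$ is trivial.

Whenever $\dim\gamma_3=1$, we have $\gamma_4=0$, and both $\fk$ and $\fc$ equal the centralizer of $\gamma_2$. This centralizer is 2-step nilpotent. In that situation it only remains to show that $\fk$ has codimension one.

\emph{Case (a).} Here $\gamma_3$ is spanned by $E_{14}$. Let $(a,b,c)$ and $(a_0,b_0,c_0)$ be the superdiagonals of $X$ and $\xi$. Then
\[
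\lambda([X,[X,\xi]])=\lambda(E_{14})\,(c_0ab-2b_0ac+a_0bc).
\]
Let $W\subseteq\Q^3$ be the space of superdiagonals of elements of $\fg$. This quadratic form is non-negative and not identically zero on $W$, and $\fk$ is the preimage of its zero set. A form without square terms that is non-negative on $\Q^3$ is zero, so $\dim W\le2$. The zero set contains $(a_0,b_0,c_0)$, which is non-zero because the form is. So $\fk$ has codimension one.

\emph{Case (b).} Here $\gamma_5=0$. Suppose first that $\dim\gamma_3=1$, and let $k$ be the codimension of $\fk$. Positivity implies $\xi\notin\gamma_2$, so $\dim\fg/\gamma_2\ge k+1$. The bracket embeds $\fg/\fk$ in the dual of $\gamma_2/\gamma_3$, so $\dim\gamma_2/\gamma_3\ge k$. Thus $2k+2\le5$, and $k=1$.

Otherwise the dimensions of $\fg/\gamma_2$, $\gamma_2/\gamma_3$ and $\gamma_3$ are $2$, $1$ and $2$. If $\gamma_4=0$, bracketing with a generator of $\gamma_2/\gamma_3$ is an isomorphism $\fg/\gamma_2\to\gamma_3$. So $\fc=\gamma_2\subseteq\fk$. The derived algebra of any hyperplane containing $\gamma_2$ lies in the central ideal $\gamma_3$, so that hyperplane is 2-step nilpotent.

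If $\gamma_4\ne0$, then $\dim\gamma_3/\gamma_4=1$, and $\fc$ is a hyperplane. It is 2-step nilpotent, because $[\fc,\fc]=[\fc,\gamma_2]$ lies in the central ideal $\gamma_4$. The ideal $[\fk,\gamma_2]$ lies in $\ker\lambda$, so it is properly contained in $\gamma_3$. Every such ideal lies in $\gamma_4$, so $\gamma_2\subseteq\fk\subseteq\fc$. If there were $X\in\fc\setminus\fk$, then $\fk=\gamma_2$ and $[X,[X,\xi]]\in\gamma_5=0$, contrary to positivity. Hence $\fk=\fc$.

\emph{Case (c).} The non-abelian algebra $\fg$ meets the given abelian ideal in an abelian hyperplane containing $\gamma_2$. This hyperplane lies in both $\fk$ and $\fc$. Since these are proper, both are equal to it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
We may assume $d\ge1$. Let $F$ be the set of coefficient vectors of the maps in $\mQ$, each scaled by a small positive integer to make it integral. Put $R_d=1$, and choose small integers $R_{d-1},\dots,R_0$ in turn by $R_m=(BR_{m+1})^{\kappa}$. Here $\kappa$ is a sufficiently large constant, fixed below. Suppose that $C_{R_0}$ does not positively span.

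Let $m$ be maximal such that there are linearly independent $v_1,\dots,v_m\in F$ and a real functional $f$ with
\[
\|f\|_\infty=1,\qquad f(v_1)=\dots=f(v_m)=0,\qquad f\ge0\text{ on }C_{R_m}.
\]
The value $m=0$ is possible, and $m<d$. Let $v\in F$ lie outside the span of the $v_i$. By maximality, the set $C_{R_{m+1}}\cup\{\pm v_1,\dots,\pm v_m,\pm v\}$ positively spans. The functional $f$ is non-negative on all its elements except possibly $\pm v$. So~\eqref{eq:cramer} gives $|f(v)|\ge(BR_{m+1})^{-O(1)}$.

Each coefficient of each polynomial $f\circ q$ is therefore either zero, or has absolute value between $(BR_{m+1})^{-O(1)}$ and $B^{O(1)}$. Hence there is an integer $J\le(BR_{m+1})^{O(1)}$ such that, for every non-zero $f\circ q$, all coefficients of $j\mapsto f(q(J+j))$ have the sign of its leading coefficient. The constant in this bound does not depend on $\kappa$, so we can fix $\kappa$ large enough that $R(J)\le R_m$. Then $f(q(J))\ge0$, and all these coefficients are non-negative.

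Thus $f$ satisfies the inequalities in alternative (ii). These are finitely many homogeneous linear inequalities with small rational coefficients, in a bounded number of variables. Since they have a non-zero real solution, Cramer's rule gives a small non-zero integer solution.
\end{proof}

\end{document}
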